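\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[all]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\NE}{\overline{NE}}
\newcommand{\dto}{\dashrightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Sarkisov program without $\Qq$-factoriality]{Sarkisov program for log canonical generalized pairs without $\Qq$-factoriality}
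\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Sarkisov program for arbitrary glc g-pairs, with no $\Qq$-factorial, klt or NQC hypothesis. The links come from Fano fibrations of relative Picard number at most two, and every intermediate Mori fiber space is an output of an MMP of the given g-pair. We also show that the four classical types of links do not suffice in this generality, and that the theorem fails beyond log canonical singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The ground field is $\mathbb C$ throughout.

When the canonical divisor of a variety is not pseudo-effective, the minimal model program (MMP) leads to a Mori fiber space, and different choices of extremal rays may lead to different ones. The Sarkisov program factors the birational map between two such outputs into elementary maps, called links. It was carried out for threefolds by Corti \cite{Cor95} and Bruno--Matsuki \cite{BM97}, and for $\Qq$-factorial klt pairs in all dimensions by Hacon--M\textsuperscript{c}Kernan \cite{HM13}; see also \cite{SC11}. Liu extended it to the generalized pairs (g-pairs) of \cite{BZ16}:

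\begin{thm}[\cite{Liu18}]\label{thm: liu}
Two Mori fiber spaces$/Z$ obtained by running MMPs$/Z$ of a $\Qq$-factorial gklt g-pair are connected by finitely many links of types I--IV. If the g-pair is generalized $\epsilon$-lc, then the intermediate g-pairs may be chosen generalized $\epsilon$-lc.
\end{thm}

Since then, Miyamoto \cite{Miy19} has treated lc surfaces. Chen--Liu--Wang \cite[Theorem 1.3]{CLW25} have treated lc algebraically integrable adjoint foliated structures, and so glc g-pairs, on $\Qq$-factorial klt varieties. Hashizume \cite{Has26} has proved that Sarkisov's original algorithm terminates in every dimension. In dimension at least three, all these results concern $\Qq$-factorial klt varieties.

The MMP itself needs neither restriction. It can be run for every glc g-pair, by \cite{HL23,Xie22,LX23} in the NQC case and by \cite{CHLX23,HL26} in general. This raises the following question.

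\begin{ques}\label{ques}
How are the Mori fiber spaces produced by the MMPs of an arbitrary glc g-pair related?
\end{ques}

The new difficulty is that a flip of a variety which is not $\Qq$-factorial may raise the Picard number by any amount. The divisors on the initial variety then fail to separate the extremal rays of later models, and a two-ray game need not stay in Picard number two.

We therefore describe a link by the Fano fibration $V\to T$ in its middle, as is done for $\Qq$-factorial varieties in \cite{SC11,BLZ21,He23}. There are two kinds (Definition \ref{defn: link}):
\begin{itemize}
\item $\rho(V/T)=2$, and we run the MMP$/T$ from the two extremal rays of $V$;
\item $\rho(V/T)=1$, and we run the MMP$/T$ from two small modifications of $V$.
\end{itemize}
With these links, Question \ref{ques} has a complete answer.

\begin{thm}\label{thm: main}
Assume that
\begin{itemize}
\item $W\to Z$ is a contraction of normal quasi-projective varieties,
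\item $(W,B_W+M_W)$ is a glc g-pair$/Z$, and
\item $W\dto X$ and $W\dto Y$ are $(K_W+B_W+M_W)$-MMPs$/Z$ ending with Mori fiber spaces $X\to S_X$ and $Y\to S_Y$.
\end{itemize}
Then the induced map $X\dto Y$ is a composition
$$X=X_0\dto X_1\dto\dots\dto X_n=Y$$
of Sarkisov links$/Z$ between Mori fiber spaces $X_i\to S_i$, with $S_0=S_X$ and $S_n=S_Y$, such that the following hold.
\begin{enumerate}
\item The two MMPs of each link are final segments of $(K_W+B_W+M_W)$-MMPs$/Z$. In particular, each $X_i\to S_i$ is the output of an MMP which starts on $W$.
\item The map $W\dto X_i$ extracts no divisor and decreases no generalized log discrepancy. In particular, if $(W,B_W+M_W)$ is generalized $\epsilon$-lc, then so is each $(X_i,B_{X_i}+M_{X_i})$.
\item If $W$ is $\Qq$-factorial, then so are the $X_i$, and each link is of one of the classical types I--IV.
\end{enumerate}
\end{thm}

Theorem \ref{thm: main} contains Theorem \ref{thm: liu} and removes both its $\Qq$-factorial and its gklt hypothesis. As far as we know, the non-$\Qq$-factorial case is new even for terminal threefolds with $B_W=M_W=0$. Note also that $W$ is never changed. The proofs in \cite{HM13,Liu18,CLW25} first pass to a higher model, so their intermediate varieties may carry divisors which are not on $W$.

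One might hope to keep the four classical types in general. This is impossible, even if (1) and (2) are given up.

\begin{thm}\label{thm: not classical}
There is an lc Fano fourfold $W$ with two $K_W$-MMPs, ending with Mori fiber spaces $W\to\Pp^1$ and $Y\to S$, with the following property. No birational map $Y\dto W$ is a composition of links of types I--IV between Mori fiber spaces of projective glc g-pairs, whether $\Qq$-factorial or not.
\end{thm}

The remaining hypothesis of Theorem \ref{thm: main} is sharp.

\begin{thm}\label{thm: not lc}
There are a smooth projective threefold $W$ and a smooth prime divisor $F$ on $W$ such that the conclusion of Theorem \ref{thm: main} fails for $(W,(1+\delta)F)$ for every $0<\delta<1$.
\end{thm}

We outline the proof of Theorem \ref{thm: main}. To an ample class $H$ we attach a Fano fibration $V_H\to T_H$. Every MMP with scaling of a class near $H$ passes through a small modification of $V_H$ and then stays over $T_H$. Unless $H$ is proportional to the log canonical divisor, either a divisor has been contracted or the base has grown, so we can argue by induction. We conclude by the connectedness of the ample cone with one ray removed. This connectedness fails only in Picard number two, where we find a link.

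The idea of moving along the boundary of the pseudo-effective cone is from \cite{HM13,SC11}, and that of following a given sequence of flips one step at a time is from \cite[Section 3]{CK16}. Small modifications play a similar role in Hashizume's comparison of non-$\Qq$-factorial minimal models \cite{Has19}. For NQC g-pairs, and so for usual pairs, the termination result we need is in \cite{TX24}. For other g-pairs we prove it in Theorem \ref{thm: termination}, relying on the preprints \cite{CHLX23,HL26,HH26}.

\section{Notation and conventions}
Our basic terminology is that of \cite{KM98,BZ16}. Varieties are normal and quasi-projective, and varieties over a base are projective over it. Divisors have real coefficients. Curves on a variety over $Z$ lie in fibers over $Z$. We put $\rho(X/Z)=\dim N^1(X/Z)$ and write $\Amp(X/Z)\subset N^1(X/Z)$ for the ample cone. If $X\dto X'$ is a birational contraction and $L$ is a divisor on $X$, then $L_{X'}$ is its pushforward.

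\begin{defn}[G-pairs]
A \emph{g-pair} $(X,B+M_X)/Z$ consists of a variety $X/Z$, a divisor $B\geq0$, and a b-divisor $M$ which descends to a nef$/Z$ $\Rr$-Cartier divisor on some higher model, such that
$$D_X:=K_X+B+M_X$$
is $\Rr$-Cartier. We reserve the letter $D$ for this divisor, and omit the subscript when the model is clear. The g-pair is \emph{NQC} if the nef divisor is a non-negative combination of nef$/Z$ Cartier divisors. We write $\overline A$ for the b-divisor given by the pullbacks of an $\Rr$-Cartier divisor $A$.

The generalized log discrepancy of a prime divisor $E$ over $X$ is denoted by $ga(E,X)$. The g-pair is \emph{glc} (resp.\ \emph{gklt}, \emph{generalized $\epsilon$-lc}) if these numbers are all $\geq0$ (resp.\ $>0$, $\geq\epsilon$). If $ga(E,X)=0$, then $E$ is a \emph{glc place} and its center is a \emph{glc center}. For gdlt g-pairs, adjunction to their glc centers, and the existence of $\Qq$-factorial gdlt modifications, see \cite[Section 2 and Proposition 3.10]{HL22}.
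\end{defn}

\begin{defn}[Fano fibrations]
Let $(V,B+M_V)/Z$ be glc. A contraction $V\to T$ over $Z$ is a \emph{Fano fibration} if $\dim T<\dim V$ and $-D_V$ is ample$/T$. It is a \emph{Mori fiber space} if moreover $\rho(V/T)=1$.

A \emph{small modification} of $V$ is a projective birational morphism $V'\to V$ whose exceptional locus contains no divisor and no glc center of the crepant pullback $(V',B_{V'}+M_{V'})$. The identity is allowed.
\end{defn}

\begin{defn}[MMP]
A \emph{step}$/Z$ is a diagram $X\xrightarrow{f}Y\xleftarrow{f^+}X^+$ of projective birational morphisms$/Z$ such that, for some glc g-pair on $X$,
\begin{itemize}
\item $f$ is the contraction of a $D_X$-negative extremal ray $R$ of $\NE(X/Z)$, and
\item $f^+$ is small, possibly an isomorphism, and $D_{X^+}$ is $\Rr$-Cartier and ample$/Y$.
\end{itemize}
For an $\Rr$-Cartier divisor $L$, the step is \emph{$L$-negative} (resp.\ \emph{$L$-non-positive}) if $L\cdot R<0$ (resp.\ $\leq0$). An \emph{$L$-MMP} is a sequence of steps, each negative for the pushforward of $L$. It is \emph{complete} if it is finite and ends either with a model on which $L$ is nef$/Z$ or with the contraction of an $L$-negative extremal ray of fiber type. That contraction is the \emph{output}.

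For a finite sequence of steps $X\dto X'$, let $U(X')\subset X$ be the set of points which avoid the exceptional loci of all the successive contractions. It is an open subset of both $X$ and $X'$, and its complement in $X'$ has codimension at least two.
\end{defn}

If $X\to T$ is a morphism$/Z$, then $\NE(X/T)$ is a face of $\NE(X/Z)$. So a step$/T$ is a step$/Z$.

\begin{defn}[Scaling]\label{defn: scaling}
Suppose that $D_X$ is not pseudo-effective$/Z$ and that $H$ is ample$/Z$. A $D$-MMP$/Z$ with models $X=X_0,X_1,\dots$ and rays $R_0,R_1,\dots$, including the ray of the output, is \emph{with scaling of $H$} if $(D+\lambda_jH)_{X_j}\cdot R_j=0$ for all $j$, where
$$\lambda_j=\min\{t\geq 0\mid (D+tH)_{X_j}\text{ is nef}/Z\}.$$
Put $\lambda_{-1}=\infty$. Then $(D+tH)_{X_j}$ is nef$/Z$ for $\lambda_j\leq t\leq\lambda_{j-1}$. The steps of $X\dto X_j$ are $(D+tH)$-non-positive for $t\leq\lambda_{j-1}$, and $(D+tH)$-negative for $t<\lambda_{j-1}$. Each $\lambda_j$ is at least
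$$\lambda(H):=\min\{t\mid D_X+tH\text{ is pseudo-effective}/Z\}>0,$$
with equality at the output. The function $1/\lambda$ is concave on $\Amp(X/Z)$, so $\lambda$ is continuous.
\end{defn}

\begin{defn}[Sarkisov links]\label{defn: link}
Assume that
\begin{itemize}
\item $V\to T$ is a Fano fibration$/Z$ of a glc g-pair,
\item $V_1\to V$ and $V_2\to V$ are small modifications, and
\item for $i=1,2$, $V_i\dto X_i$ is a $D$-MMP$/T$ with scaling of an ample$/T$ divisor, with output $X_i\to S_i$.
\end{itemize}
$$\xymatrix@R=16pt{
X_1\ar[d] & V_1\ar@{-->}[l]\ar[r] & V\ar[d] & V_2\ar[l]\ar@{-->}[r] & X_2\ar[d]\\
S_1\ar[rr] & & T & & S_2\ar[ll]}$$
The induced map $X_1\dto X_2$ is a \emph{Sarkisov link}$/Z$, with \emph{central model} $V\to T$, if one of the following holds.
\begin{enumerate}
\item[(A)] $\rho(V/T)=2$, $V_1=V_2=V$, and the two MMPs start with different extremal rays.
\item[(B)] $\rho(V/T)=1$, and $V_1,V_2$ are not isomorphic over $V$.
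\end{enumerate}
\end{defn}

\begin{defn}[Classical links]\label{defn: classical}
Let $X_1\to S_1$ and $X_2\to S_2$ be Mori fiber spaces$/Z$. A \emph{classical link} between them consists of contractions $S_i\to T$ over $Z$ and a sequence $U_1\dto U_2$ of flips$/T$ with respect to some divisor, such that for each $i$ either
\begin{enumerate}
\item[(d)] $U_i\to X_i$ is an extremal divisorial contraction$/T$ and $S_i=T$, or
\item[(f)] $U_i=X_i$ and $\rho(S_i/T)=1$.
\end{enumerate}
The cases (d,f), (d,d), (f,d) and (f,f) are the types I, II, III and IV.
\end{defn}

\section{Preliminaries}

\begin{thm}[{\cite{CHLX23}, \cite[Theorem 1.1]{HL26}; \cite{HL23,Xie22,LX23} in the NQC case}]\label{thm: cone}
Let $(X,B+M_X)/Z$ be a glc g-pair.
\begin{enumerate}
\item $\NE(X/Z)$ is the sum of $\NE(X/Z)_{D\geq0}$ and the $D$-negative extremal rays. These are countable in number, and each is spanned by a curve $C$ with $-D\cdot C\leq2\dim X$.
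\item Each such ray $R$ has a contraction $f\colon X\to Y$ over $Z$. An $\Rr$-Cartier divisor of degree zero on $R$ is $\Rr$-linearly equivalent to a pullback from $Y$. If $f$ is birational, it extends to a unique step.
\item If $A$ is ample$/Z$ and $D+A$ is nef$/Z$, then $D+A$ is semi-ample$/Z$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem: steps}
Let $X\dto X'$ be a finite sequence of steps$/Z$ and $L$ an $\Rr$-Cartier divisor on $X$. Let $p,q$ be the morphisms to $X,X'$ from a sufficiently high common resolution.
\begin{enumerate}
\item $L_{X'}$ is $\Rr$-Cartier, and pushforward gives a linear map $N^1(X/Z)\to N^1(X'/Z)$. So being an $L$-MMP is an open condition on $L$. If $X$ is $\Qq$-factorial, then $X'$ is $\Qq$-factorial and this map is surjective.
\item If the steps are $L$-non-positive, then $p^*L-q^*L_{X'}$ is effective and $q$-exceptional. If they are $L$-negative, its support is $p^{-1}(X\setminus U(X'))$.
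\item If the steps form a $D$-MMP of a glc g-pair, then $ga(E,X')\geq ga(E,X)$ for all $E$, with equality exactly when the center of $E$ meets $U(X')$. In particular, the g-pair on $X'$ is glc and its glc centers meet $U(X')$.
\end{enumerate}
\end{lem}
\begin{proof}
It suffices to treat one step $X\xrightarrow{f}Y\leftarrow X^+$. By Theorem \ref{thm: cone}(2) we have $L\sim_\Rr cD+f^*L_Y$, where $c$ has the sign of $-L\cdot R$. This gives (1) and reduces (2) to the case $L=D$.

The divisor $G=p^*D_X-q^*D_{X^+}$ is exceptional and anti-nef over $Y$. By the negativity lemma \cite[Lemma 3.39]{KM98}, it is effective and its support is a union of fibers over $Y$. It vanishes where $f$ is an isomorphism, and each fiber over $f(\Exc f)$ contains a $G$-negative curve. This gives (2), and (3) follows.
\end{proof}

We will use another standard consequence of the negativity lemma. If two birational contractions$/Z$ of $X$ are $L$-non-positive and make $L$ nef$/Z$, then the two pushforwards of $L$ have the same pullback to a common resolution. We call this \emph{uniqueness of nef models}.

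\begin{lem}\label{lem: length}
Let $A_T$ be an ample$/Z$ divisor on a variety $T/Z$, and let $d$ be a positive integer. There is $N_0>0$ with the following property. If $(X,B+M_X)/Z$ is glc of dimension $d$, $g\colon X\to T$ is a morphism$/Z$, and $D_X$ is nef$/T$, then $D_X+N_0g^*A_T$ is nef$/Z$.
\end{lem}
\begin{proof}
Choose $N_0$ with $N_0A_T\cdot C\geq2d$ for all curves $C$ on $T$. No $D_X$-negative curve is contracted by $g$, so the claim follows from Theorem \ref{thm: cone}(1).
\end{proof}

\begin{lem}[cf.\ {\cite[Lemma 4.4]{HH26}}]\label{lem: ample}
Let $\phi\colon X\dto X'$ be a birational contraction$/Z$, and let $A$ be ample$/Z$ on $X$ with $A_{X'}$ $\Rr$-Cartier. Let $\Sigma$ be a finite set of scheme points of $X'$ at which $\phi^{-1}$ is a local isomorphism. Then $A_{X'}\sim_{\Rr,Z}A'+E$, where $A'$ is ample$/Z$ and $E\geq0$ misses $\Sigma$.
\end{lem}
\begin{proof}
Take an effective ample Cartier divisor $P$ on $X'$ missing $\Sigma$, and an effective Cartier divisor $Q\geq\phi^{-1}_*P$ on $X$ missing $\phi^{-1}(\Sigma)$. For small $\epsilon>0$ the divisor $A-\epsilon Q$ is ample$/Z$. Hence $A-\epsilon Q\sim_{\Rr,Z}F$ for some $F\geq0$ missing $\phi^{-1}(\Sigma)$. Put $A'=\epsilon P$ and $E=F_{X'}+\epsilon(Q_{X'}-P)$.
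\end{proof}

We call a divisor on $X$ \emph{polarized}$/Z$ if a positive multiple of it is $\Rr$-linearly equivalent over $Z$ to $K_X+\Delta+N_X+A$, where $(X,\Delta+N_X)/Z$ is a glc g-pair and $A$ is ample$/Z$.

\begin{lem}\label{lem: polarized}
Let $(X,B+M_X)/Z$ be a glc g-pair.
\begin{enumerate}
\item If $A$ is ample$/Z$ and $X\dto X'$ is a finite $(D+A)$-MMP$/Z$, then $(D+A)_{X'}$ is polarized$/Z$.
\item If $-D\sim_{\Rr,Z}A+E$, where $A$ is ample$/Z$ and $E\geq0$ contains no glc center, then $D$ is polarized$/Z$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The g-pair on $X'$ with boundary $B_{X'}$ and nef part $M+\overline A$ is glc, and its glc centers meet $U(X')$. By Lemma \ref{lem: ample}, $A_{X'}\sim_{\Rr,Z}A'+E$ with $A'$ ample$/Z$ and $E\geq0$ containing none of them. For small $\kappa>0$, this g-pair stays glc if we add $2\kappa E$ to its boundary. It also stays glc if instead we subtract $2\kappa\overline A$ from its nef part, since $X\dto X'$ is a $(D+(1-2\kappa)A)$-MMP. The average of these two g-pairs is glc, and its log canonical divisor is $\sim_{\Rr,Z}(D+A)_{X'}-\kappa A'$.

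(2) For small $\kappa>0$, the g-pair $(X,B+\kappa E+M_X)$ is glc and $(1-\kappa)D\sim_{\Rr,Z}D+\kappa E+\kappa A$.
\end{proof}

If $M$ is NQC, then so are the g-pairs just constructed. Thus the NQC case of Theorem \ref{thm: main} uses only the NQC case of the next theorem.

\begin{thm}\label{thm: termination}
Let $(X,B+M_X)/Z$ be a glc g-pair and $A$ an ample$/Z$ divisor. Then there is a complete $(D+A)$-MMP$/Z$. Hence every polarized divisor has a complete MMP.
\end{thm}
\begin{proof}
For NQC g-pairs this is \cite[Theorems A and F]{TX24}. In general, we show that no $(D+A)$-MMP$/Z$ is infinite. We follow the proof of Hu--Huang \cite[Theorem 1.1]{HH26} for usual pairs. Their descending chain argument is not available for arbitrary $M$. In Step 2 we replace it with a bound on indices in codimension two, in the spirit of \cite{HL26}. We use three results, all valid without the NQC condition.
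\begin{enumerate}
\item[(I)] (\cite[Proposition 5.6]{HL26}, \cite[Lemma 2.2]{HH26}.) An MMP $X_i\to T_i\leftarrow X_{i+1}$ of a glc g-pair lifts to $\Qq$-factorial gdlt modifications $h_i\colon Y_i\to X_i$, such that each $Y_i\dto Y_{i+1}$ is a finite MMP$/T_i$ of the crepant g-pair.
\item[(II)] (Canonical bundle formula, \cite{CHLX23}.) Let $(E,\Theta+M_E)/Z$ be glc, and let $g\colon E\to S$ be a contraction$/Z$ with $K_E+\Theta+M_E\sim_{\Rr,S}0$. Then $K_E+\Theta+M_E\sim_\Rr g^*(K_S+B_S+N_S)$ for a glc g-pair $(S,B_S+N_S)/Z$, where $B_S$ is the discriminant. Every glc center on $S$ is the image of one on $E$.
\item[(III)] (\cite[Lemma 2.3]{HH26}.) Let $(S_i,\Delta_i+N_{S_i})/Z$, $i\geq0$, be glc g-pairs. Let $u_i\colon S_i\to T'_i$ and $u_i^+\colon S_{i+1}\to T'_i$ be projective birational morphisms$/Z$, with $u_i^+$ small and $\Delta_{i+1}$ the pushforward of $\Delta_i$. Suppose that the log canonical divisor is anti-ample for $u_i$ and ample for $u_i^+$, that $\Exc u_i$ meets no glc center, and that $\Delta_0$ dominates an effective big$/Z$ $\Rr$-Cartier divisor. Then $u_i$ and $u_i^+$ are isomorphisms for $i\gg0$.
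\end{enumerate}
The last hypothesis of (III) makes the boundary on a gdlt modification of $S_0$ big$/Z$, which is the form of the hypothesis in \cite{HH26}.

\medskip\noindent\textbf{Step 1.} Choose general very ample divisors $P_k$ such that $D\sim_{\Rr,Z}\sum d_kP_k$ and $A\sim_{\Rr,Z}\sum c_kP_k$, with $0<c_k<1$ for \emph{all} $k$. This is possible because ampleness is an open condition. Replace $A$ by $\sum c_kP_k$ and put $L=\sum(d_k+c_k)P_k$. From now on we work with the glc g-pair $(X,(B+A)+M_X)$. No $P_k$ contains one of its glc centers.

Suppose that $X_i\xrightarrow{f_i}T_i\leftarrow X_{i+1}$ is an infinite MMP of this g-pair, and put $C_i=f_i(\Exc f_i)$. On each $X_i$ the divisors $P_k$ are $\Qq$-Cartier and contain no glc center. By Lemma \ref{lem: ample}, $A_{X_i}$ and its restrictions to the glc centers are big$/Z$. The number of glc centers never increases, and it drops when $\Exc f_i$ contains one. So, after discarding finitely many steps, no $\Exc f_i$ contains a glc center.

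Take $h_i\colon Y_i\to X_i$ as in (I). The map $Y_i\dto Y_{i+1}$ is an isomorphism over $T_i\setminus C_i$, so the glc centers of the various $Y_i$ correspond. For each glc center $E_0$ of $Y_0$, with transforms $E_i$, we claim that
\begin{equation}\label{eq: special}
h_i(E_i)\cap\Exc f_i=\emptyset\quad\text{for }i\gg0.
\end{equation}
Granting this, (III) applied to a tail of the $X_i$ gives a contradiction.

We prove \eqref{eq: special} by induction on $\dim E_0$. It is clear for a point. After discarding more steps, we may assume that it holds for all $i\geq0$ for the glc centers properly contained in $E_0$.

\medskip\noindent\textbf{Step 2.} We show that for $i\gg0$ no prime divisor on $E_{i+1}$ maps into $C_i$.

Let $\Theta_i$ be the boundary of the gdlt g-pair on $E_i$ given by adjunction, and let $a_i(G)$ be its log discrepancies. For a divisor $Q$ in the span of the $P_k$, write $Q|_{E_i}$ for the pullback of $Q_{X_i}$. By adjunction on a common resolution,
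\begin{equation}\label{eq: constant}
a_i(G)+\mult_G(L|_{E_i})\ \text{ is independent of }i
\end{equation}
for every prime divisor $G$ over $E_0$. Lemma \ref{lem: steps}(2) then gives $a_{i+1}(G)\geq a_i(G)$, with strict inequality exactly when the center of $G$ maps into $C_i$. The same holds on every other glc center.

There is $\epsilon\in(0,1]$ such that all non-zero log discrepancies on all glc centers of $Y_0$ are at least $\epsilon$. Since glc places remain glc places, the same $\epsilon$ works for all $Y_i$. Choose a chain $Y_i=E^0\supset E^1\supset\dots\supset E^r=E_i$ in which each $E^{j+1}$ is a glc center of codimension one in $E^j$. Let $\zeta$ be a codimension one point of $E^{j+1}$. If $\zeta$ is the generic point of a glc center, then $E^j$ is smooth at $\zeta$. Otherwise $(E^j,E^{j+1})$ is a plt surface germ at $\zeta$. It is then a cyclic quotient singularity of some order $m$, and the boundary on $E^{j+1}$ has coefficient at least $1-1/m$ at $\zeta$ (\cite[16.6]{Kol92}, \cite[Remark 4.8]{BZ16}). So $m\leq1/\epsilon$.

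The pullback of $P_k$ to $Y_i$ is its strict transform, which is a Weil divisor. Restricting it along the chain, we find that $(\lfloor1/\epsilon\rfloor!)^{r}P_k|_{E_i}$ has integer coefficients. Adjunction for the g-pair with $A$ removed gives $\Theta_i\geq A|_{E_i}$, so the coefficients of $P_k|_{E_i}$ lie in $[0,1/c_k]$. Hence the coefficients of $L|_{E_i}$ lie in a finite set independent of $i$. By \eqref{eq: constant}, for each fixed $G$ the set
\begin{equation}\label{eq: finite}
\{a_i(G)\mid i\text{ is such that }G\text{ is a divisor on }E_i\}\ \text{ is finite.}
\end{equation}

Now let $G$ be a prime divisor on $E_{i+1}$ which maps into $C_i$. Then
$$a_0(G)\leq a_i(G)<a_{i+1}(G)\leq1.$$
The maps $E_0\dto E_j$ are isomorphisms of g-pairs near $\lfloor\Theta_0\rfloor$, so the center of $G$ on $E_0$ lies in the gklt locus. Only finitely many divisors over that locus satisfy $a_0(G)<1$. By \eqref{eq: finite}, each of them occurs for only finitely many $i$. This finishes Step 2, and we may assume that its conclusion holds for all $i\geq0$.

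\medskip\noindent\textbf{Step 3.} Let $E_i\to S_i\to X_i$ and $E_i\to T_i'\to T_i$ be the Stein factorizations. We get birational morphisms $u_i\colon S_i\to T_i'$ and $u_i^+\colon S_{i+1}\to T_i'$, which are isomorphisms over $T_i\setminus C_i$. The divisors $-L|_{S_i}$ and $L|_{S_{i+1}}$ are ample$/T_i'$. By Step 2, no divisor on $S_{i+1}$ maps into $C_i$. So $u_i^+$ is small and $L|_{S_{i+1}}$ is the pushforward of $L|_{S_i}$.

By (II), there is a glc g-pair on $S_0$ with log canonical divisor $\sim_{\Rr,Z}L|_{S_0}$. Its glc centers lie in the image of $\lfloor\Theta_0\rfloor$. Its boundary dominates $A|_{S_0}$, since $\Theta_0\geq A|_{E_0}$. By the negativity lemma, its pushforward to $S_i$ is glc, with glc centers in the image of $\lfloor\Theta_i\rfloor$. These centers miss $\Exc u_i$ by the induction hypothesis.

Now (III) shows that $u_i$ and $u_i^+$ are isomorphisms for $i\gg0$. For such $i$, \eqref{eq: constant} gives $a_i(G)=a_{i+1}(G)$ for all $G$. So no point of $E_i$ maps into $C_i$, which is \eqref{eq: special}.
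\end{proof}

\section{Sarkisov program with varying scaling}

In this section $(X,B+M_X)/Z$ is a glc g-pair, $X\to Z$ is a contraction, and $D_X$ is not pseudo-effective$/Z$. The first lemma is a variant of a standard argument with lengths of extremal rays, cf.\ \cite[Proposition 3.2]{Bir11}.

\begin{lem}\label{lem: open}
Assume that
\begin{itemize}
\item $A$ is ample$/Z$ and $X\dto X^0$ is a finite $(D+A)$-MMP$/Z$, and
\item $g\colon X^0\to T$ is a contraction$/Z$ with $(D+A)_{X^0}\sim_{\Rr,Z}g^*A_T$, where $A_T$ is ample$/Z$.
\end{itemize}
Then $A$ has a convex open neighborhood $\Nn\subset\Amp(X/Z)$ with the following property. Let $A'\in\Nn$, and let $X\dto X'$ be a finite sequence of $(D+A')$-non-positive steps such that $(D+A')_{X'}$ is nef$/Z$. Then
\begin{enumerate}
\item $U(X')\subset U(X^0)$,
\item the induced map $g'\colon X'\dto T$ is a morphism, and $(D+A)_{X'}\sim_{\Rr,Z}g'^*A_T$,
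\item $g'$ contracts every curve on which $(D+A')_{X'}$ has degree zero.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Nn_0\subset\Amp(X/Z)$ be a convex open neighborhood of $A$ such that $X\dto X^0$ is a $(D+A'')$-MMP for all $A''\in\Nn_0$. Take $N_0$ from Lemma \ref{lem: length}, and put $\eta=1/(N_0+2)$ and $\Nn=(1-\eta)A+\eta\Nn_0$. Writing $A'=(1-\eta)A+\eta A''$, we have
\begin{equation}\label{eq: split}
D+A'=\eta\big((D+A'')+N_0(D+A)\big)+\eta(D+A).
\end{equation}

By Lemma \ref{lem: polarized}(1) and Theorem \ref{thm: termination}, there is a complete $(D+A'')$-MMP$/T$, say $X^0\dto X^1$. Let $g_1\colon X^1\to T$ be the induced morphism. The composite $X\dto X^1$ is an MMP$/Z$ for both $D+A''$ and $D+A'$. The existence of $X'$ shows that $D+A'$ is pseudo-effective$/Z$. So the MMP does not end with a fibration, and $(D+A'')_{X^1}$ is nef$/T$. Apply Lemma \ref{lem: length} to the glc g-pair on $X^1$ with nef part $M+\overline{A''}$. By \eqref{eq: split},
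$$(D+A')_{X^1}\sim_{\Rr,Z}Q+\eta g_1^*A_T\quad\text{with }Q\text{ nef}/Z.$$

Let $p,q_1,q'$ be the morphisms to $X,X^1,X'$ from a sufficiently high common resolution. Uniqueness of nef models gives
$$q'^*(D+A')_{X'}=q_1^*(D+A')_{X^1}.$$
Every curve on which this divisor has degree zero is contracted by $g_1q_1$. By the rigidity lemma $g'$ is a morphism, and (3) holds.

The divisor $p^*(D+A')-q'^*(D+A')_{X'}$ vanishes over $U(X')$. By Lemma \ref{lem: steps}(2) applied to $X^1$, its support is $p^{-1}(X\setminus U(X^1))$. Hence $U(X')\subset U(X^1)\subset U(X^0)$, which is (1). The equivalence in (2) holds on $U(X')$, and so on $X'$.
\end{proof}

\begin{lem}\label{lem: scaling}
For every ample$/Z$ divisor $H$, there is a complete $D$-MMP$/Z$ with scaling of $H$.
\end{lem}
\begin{proof}
Suppose that we have reached a model $X'$ whose scaling number $\mu$ is smaller than all earlier ones. We start with $X'=X$. By Lemma \ref{lem: polarized}(1) and Theorem \ref{thm: cone}(3), $(D+\mu H)_{X'}$ is semi-ample$/Z$ and defines a contraction $X'\to Y$. As $-D_{X'}\sim_{\Rr,Y}\mu H_{X'}$, Lemmas \ref{lem: ample} and \ref{lem: polarized}(2) show that $D_{X'}$ is polarized$/Y$. Run a complete $D$-MMP$/Y$. It continues our MMP with scaling, with constant scaling number $\mu$.

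If it has an output, we are done. Otherwise $D$ becomes nef$/Y$. By Lemma \ref{lem: length}, $D+N_0(D+\mu H)$ is then nef$/Z$, so the scaling number has dropped. In particular, at least one step was made. We repeat the construction.

If this never stops, we get scaling numbers $\mu_1>\mu_2>\cdots$ with limit $\mu_\infty\geq\lambda(H)>0$. By Theorem \ref{thm: termination}, Lemma \ref{lem: polarized}(1) and Theorem \ref{thm: cone}(3), we may apply Lemma \ref{lem: open} with $A=\mu_\infty H$. For $k\gg0$, let $R$ be a ray contracted with scaling number $\mu_k$. Then $(D+\mu_kH)\cdot R=0$, and Lemma \ref{lem: open}(2),(3) give $(D+\mu_\infty H)\cdot R=0$. So $D\cdot R=0$, a contradiction.
\end{proof}

\begin{thm}\label{thm: local}
Let $H\in\Amp(X/Z)$. There are a birational contraction $X\dto V_H$ and a Fano fibration $V_H\to T_H$ over $Z$ satisfying the following.
\begin{enumerate}
\item For all $H'$ in a neighborhood of $H$, every complete $D$-MMP$/Z$ with scaling of $H'$ passes through a small modification of $V_H$. From that model on, it is a complete MMP$/T_H$.
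\item $(D+\lambda(H)H)_{V_H}\sim_{\Rr,T_H}0$. In particular, if $X\dto V_H$ contracts no divisor and $T_H=Z$, then $-D_X\equiv_Z\lambda(H)H$.
\end{enumerate}
\end{thm}
\begin{proof}
As $\lambda$ is continuous, we may rescale so that $\lambda(H)=\lambda(H')=1$. Fix a complete MMP with scaling of $H$, and let $X^0$ be its first model with scaling number $1$. There is $c>1$ such that, for all $t\in[1,c]$, the map $X\dto X^0$ is a $(D+tH)$-MMP and $(D+tH)_{X^0}$ is nef$/Z$. These divisors are polarized, hence semi-ample$/Z$.

Let $X^0\to T_H$ be the contraction defined by $D+H$. For $1<t<c$, the divisor $D+tH$ is big$/Z$, and it has degree zero exactly on the curves where both $D$ and $H$ do. So these divisors all define one birational morphism $\pi\colon X^0\to V_H$, which is over $T_H$. Taking two values of $t$, we see that $D_{V_H}$ is $\Rr$-Cartier and that $D_{X^0}=\pi^*D_{V_H}$. Since $D+tH\equiv_{T_H}(1-t)D$, the divisor $-D_{V_H}$ is ample$/T_H$. Since $D+H$ is not big$/Z$, we have $\dim T_H<\dim X$. Thus $V_H\to T_H$ is a Fano fibration, and (2) holds.

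Let $C\subset X^0$ be a curve meeting $U(X^0)$. Some effective divisor $\sim_{\Rr,Z}H$ on $X$ meets $C\cap U(X^0)$ without containing it. So $H_{X^0}\cdot C>0$, and $\pi$ does not contract $C$. By Zariski's main theorem, $\pi$ is an open immersion on $U(X^0)$.

Let $\Nn_1$ be the neighborhood given by Lemma \ref{lem: open} for $H$ and $X^0\to T_H$. Choose $t_0\in(1,c)$ with $t_0H\in\Nn_1$, and let $\Nn_2$ be the neighborhood given for $t_0H$ and $\pi$. For $H'$ near $H$ we have $H'\in\Nn_1$ and $t_0H'\in\Nn_1\cap\Nn_2$.

Consider a complete MMP with scaling of $H'$, with the notation of Definition \ref{defn: scaling}. Choose $j$ with $\lambda_j\leq t_0\leq\lambda_{j-1}$. As $t_0H'\in\Nn_2$, the map $X_j\dto V_H$ is a morphism and $U(X_j)\subset U(X^0)$. So it is an open immersion on $U(X_j)$. This set meets every divisor and every glc center of $X_j$, so $X_j\to V_H$ is a small modification. For $i\geq j$ we have $1\leq\lambda_i\leq t_0$, hence $\lambda_iH'\in\Nn_1$. Therefore $X_i\dto T_H$ is a morphism and contracts $R_i$. This proves (1).
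\end{proof}

Different MMPs in Theorem \ref{thm: local} may pass through different small modifications of $V_H$. The next lemma allows us to compare them.

\begin{lem}\label{lem: lift}
Let $V\dto V'$ be a finite $D$-MMP$/T$ of a glc g-pair, and let $V_1\to V$ be a small modification. Then there is a finite $D$-MMP$/T$, $V_1\dto V_1'$, such that the induced map $V_1'\dto V'$ is a small modification.
\end{lem}
\begin{proof}
We may assume that there is a single step $V\to Y\leftarrow V'$. Apply Lemma \ref{lem: ample} over $Y$ to the map $V\dto V_1$ and the divisor $-D_V$. By Lemma \ref{lem: polarized}(2), $D_{V_1}$ is polarized$/Y$. Let $V_1\dto V_1'$ be a complete $D$-MMP$/Y$. As $V_1\to Y$ is birational, $D_{V_1'}$ is nef$/Y$. By uniqueness of nef models and the ampleness of $D_{V'}$ over $Y$, the map $V_1'\dto V'$ is a crepant morphism.

Let $E$ be a prime divisor on $V_1'$ or a glc place of $V_1'$. Its center meets $U(V_1')$. So $E$ is a divisor on $V_1$ or a glc place of $V_1$, and
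$$ga(E,V')=ga(E,V_1')=ga(E,V_1)=ga(E,V).$$
By Lemma \ref{lem: steps}(3), its center on $V$ meets $U(V')$. Thus each of the maps $V_1'\dto V_1\to V\dto V'$ is a local isomorphism at the generic point of the center of $E$.
\end{proof}

A given MMP need not be with scaling of any ample divisor, but each of its contractions starts one which is.

\begin{lem}\label{lem: first}
Let $f\colon X\to Y$ be the contraction of a $D$-negative extremal ray$/Z$. For all $(A,\epsilon)$ in a non-empty open subset of $N^1(Y/Z)\times\Rr_{>0}$, the following hold.
\begin{enumerate}
\item $H=f^*A-\epsilon D_X$ is ample$/Z$, and every complete MMP with scaling of $H$ starts with $f$.
\item If $f$ is birational, with step $X\dto X^+$, then $H^+=(f^+)^*A+\epsilon D_{X^+}$ is ample$/Z$. This step, followed by any MMP with scaling of $H^+$, is an MMP with scaling of $H$.
\end{enumerate}
\end{lem}
\begin{proof}
Take the open set where $A$, $H$ and, in case (2), $H^+$ are ample$/Z$. It contains $(A,\epsilon)$ whenever $A$ is ample$/Z$ and $\epsilon$ is small. The nef divisor $D+H/\epsilon=f^*A/\epsilon$ vanishes only on the ray of $f$, which gives (1). On $X^+$ we have
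$$D+tH=(1-2\epsilon t)\Big(D+\frac{t}{1-2\epsilon t}H^+\Big)\quad\text{for }0<t<\frac1{2\epsilon},$$
which gives (2).
\end{proof}

\begin{lem}[Two-ray game]\label{lem: two rays}
Let $V\to T$ be a Fano fibration, and let $V_1,V_2$ be $\Qq$-factorial small modifications of $V$ with $\rho(V_1/T)\leq2$. Let $X_i\to S_i$ be the output of a $D$-MMP$/T$ starting on $V_i$. Then either the two outputs coincide, or $X_1\dto X_2$ is both a Sarkisov link and a classical link.
\end{lem}
\begin{proof}
The $V_i$ are $\Qq$-factorial and isomorphic in codimension one, so $\rho(V_1/T)=\rho(V_2/T)$. If this number is $1$, both outputs are $V\to T$. Suppose that it is $2$.

After a flip, one of the two extremal rays$/T$ is $D$-positive, so the next ray is forced. After a divisorial contraction the Picard number over $T$ is $1$, and the output is the morphism to $T$. So a complete MMP$/T$ of $V_i$ is determined by its first ray. By Lemmas \ref{lem: scaling} and \ref{lem: first}, it is with scaling of an ample divisor.

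Suppose that the outputs differ. If $\rho(V/T)=2$, then $V_1=V_2=V$ and the first rays differ, so we have a link of kind (A). If $\rho(V/T)=1$, then one ray of each $V_i$ is $D$-trivial, so each $V_i$ has only one output. Hence $V_1\neq V_2$, and we have a link of kind (B). In this case $V_1\dto V_2$ is a flop, since $\rho(V_i/V)=1$.

Let $U_i$ be the model reached from $V_i$ after the flips. It satisfies (d) or (f) of Definition \ref{defn: classical}. The nef cones of the models from $U_1$ to $U_2$ are consecutive sectors in the pseudo-effective cone, which is a proper convex cone in the plane $N^1(V_1/T)$. So $U_1\dto U_2$ is a sequence of flips for the transform of an ample$/T$ divisor on $U_2$.
\end{proof}

\section{Proof of the main theorem}

Let $(W,B_W+M_W)/Z$ be as in Theorem \ref{thm: main}. Since it has a Mori fiber space, $D_W$ is not pseudo-effective$/Z$. In this section a \emph{model} is a variety reached from $W$ by a finite $D$-MMP$/Z$. We identify two models, or two outputs, when the birational map induced by $W$ is an isomorphism between them.

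Let $X$ be a model and $X\to T$ a contraction$/Z$ such that $D_X$ is not pseudo-effective$/T$. We call $X/T$ a \emph{fibered model}, and write $\Out(X/T)$ for the set of outputs of $D$-MMPs$/T$ starting on $X$. This is a subset of $\Out(W/Z)$, and it is non-empty by Lemma \ref{lem: scaling}.

Two elements of $\Out(W/Z)$ are \emph{equivalent} if they are joined by a finite chain of Sarkisov links$/Z$ in which the small modifications $V_1,V_2$ are models and all birational maps are those induced by $W$.

\begin{thm}\label{thm: connected}
For every fibered model $X/T$, all elements of $\Out(X/T)$ are equivalent.
\end{thm}
\begin{proof}
For a birational contraction $W\dto V$ and a contraction $V\to T$, both over $Z$, put
$$m(V/T)=\rho(T/Z)+\#\{\text{prime divisors on }W\text{ contracted by }W\dto V\}.$$
Fix a resolution $\widetilde W$ of $W$. By the negativity lemma, the divisors contracted by $\widetilde W\dto V$ and the pullbacks of a basis of $N^1(V/Z)$ are linearly independent in $N^1(\widetilde W/Z)$. So $m(V/T)\leq\rho(\widetilde W/Z)$, and we may use descending induction on $m$. Fix $m_0$, and assume the theorem for all fibered models with $m>m_0$.

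\medskip\noindent\textbf{Step 1.} Let $V\to T$ be a Fano fibration$/Z$ such that some model is a small modification of $V$. Let $\Out[V/T]$ be the union of the sets $\Out(V_1/T)$ over all such models $V_1$. We show that if $m(V/T)>m_0$, then $\Out[V/T]$ lies in one equivalence class.

Let $V_1,V_2$ be two such models. By induction, each $\Out(V_i/T)$ lies in one class. By Lemma \ref{lem: scaling}, there is a $D$-MMP$/T$, $V\dto V'$, with an output $V'\to T'$. Lemma \ref{lem: lift} gives MMPs $V_i\dto V_i'$ over $T$ such that each $V_i'$ is a small modification of $V'$. In particular $V_i'$ is a model, and
$$\emptyset\neq\Out(V_i'/T')\subset\Out(V_i/T).$$
If $V_1'=V_2'$, the two classes meet. Otherwise, run complete MMPs$/T'$ with scaling of ample divisors on $V_1'$ and $V_2'$. Since $\rho(V'/T')=1$, they form a link of kind (B), which joins the two classes.

\medskip\noindent\textbf{Step 2.} Let $X/T$ be a fibered model with $m(X/T)\geq m_0$. Put
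$$\Aa(X)=\begin{cases}\Amp(X/T)&\text{if }\rho(X/T)=1,\\ \Amp(X/T)\setminus\Rr D_X&\text{if }\rho(X/T)\geq2.\end{cases}$$
We show that the outputs of all MMPs$/T$ with scaling of classes in $\Aa(X)$ lie in one equivalence class, which we denote by $c(X)$.

If $\rho(X/T)=1$, the only output is $X\to T$. Otherwise, take $H\in\Aa(X)$ and apply Theorem \ref{thm: local} over $T$. By part (2) of that theorem, $m(V_H/T_H)>m(X/T)$. By Step 1, $\Out[V_H/T_H]$ lies in one class $c(H)$. For $H'\in\Aa(X)$ near $H$, an output with scaling of $H'$ belongs to both $\Out[V_H/T_H]$ and $\Out[V_{H'}/T_{H'}]$, by part (1). So $H\mapsto c(H)$ is locally constant, and we are done if $\Aa(X)$ is connected.

If $\Aa(X)$ is not connected, then $\rho(X/T)=2$ and $-D_X$ is ample$/T$. In this case $\Aa(X)$ has two components. MMPs with scaling of classes in different components start with different rays. So they form a link of kind (A) with central model $X\to T$, and $c(H)$ is again constant.

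\medskip\noindent\textbf{Step 3.} Let $m(X/T)=m_0$, and let $X=X_0\dto\dots\dto X_n$ be any $D$-MMP$/T$ with an output $X_n\to S$. We show that this output lies in $c(X)$, which completes the induction. Step 2 applies to every $X_j/T$.

For $j<n$, apply Lemma \ref{lem: first} over $T$ to the step $X_j\to Y\leftarrow X_{j+1}$. We claim that $H\in\Aa(X_j)$ and $H^+\in\Aa(X_{j+1})$ for general $(A,\epsilon)$. Indeed, $H$ ranges over an open subset of $N^1(X_j/T)$. If $X_{j+1}=Y$, then $H^+$ likewise ranges over an open set. If $X_{j+1}\neq Y$, then $-D_{X_{j+1}}$ is not ample$/T$, so $\Aa(X_{j+1})$ is the whole ample cone. This proves the claim.

An output with scaling of $H^+$ is also an output with scaling of $H$, so $c(X_j)=c(X_{j+1})$. Finally, Lemma \ref{lem: first}(1) shows in the same way that $X_n\to S$ lies in $c(X_n)=c(X)$.
\end{proof}

\begin{thm}\label{thm: qfactorial}
If $W$ is $\Qq$-factorial, then any two elements of $\Out(W/Z)$ are equivalent through Sarkisov links which are also classical links.
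\end{thm}
\begin{proof}
In this proof, equivalence refers to such links only. Let $X$ be a model. It is $\Qq$-factorial by Lemma \ref{lem: steps}(1). For each finite $D$-MMP $X\dto X'$ and each rational subspace $F\subset N_1(X'/Z)$ of dimension at least $3$, consider
$$\{H\in N^1(X/Z)\mid H_{X'}|_F\in\Rr\cdot D_{X'}|_F\}.$$
There are countably many of these linear subspaces. Each has codimension at least $2$, because $N^1(X/Z)\to N^1(X'/Z)$ is surjective. Let $\Aa^\circ(X)$ be the complement of their union in $\Amp(X/Z)$. This set is connected: any two of its points are joined inside it by two segments through a very general third point.

Let $H\in\Aa^\circ(X)$, and let $X'$ be a small modification of $V_H$ which occurs in an MMP with scaling of $H$. The divisor $D+\lambda(H)H$ vanishes on $N_1(X'/T_H)$, so $\rho(X'/T_H)\leq2$. By Lemma \ref{lem: two rays}, $\Out[V_H/T_H]$ lies in one class. As in Step 2 above, this class is locally constant in $H$, and hence constant on $\Aa^\circ(X)$.

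We conclude as in Step 3 above, with $T=Z$. The linear maps $(A,\epsilon)\mapsto H$ and $(A,\epsilon)\mapsto H^+$ of Lemma \ref{lem: first} are now both surjective. So a very general $(A,\epsilon)$ gives $H\in\Aa^\circ(X_j)$ and $H^+\in\Aa^\circ(X_{j+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Theorem \ref{thm: connected}, applied to $W/Z$, gives a chain of links from $X\to S_X$ to $Y\to S_Y$ which satisfies (1). Its composition is the given map $X\dto Y$, since all birational maps are induced by $W$. Part (2) follows from (1) and Lemma \ref{lem: steps}(3). If $W$ is $\Qq$-factorial, we take the chain from Theorem \ref{thm: qfactorial} instead, and obtain (3).
\end{proof}

\section{Sharpness of the main theorem}

We write $\Pp(\mathcal E)$ for the space of rank one quotients of $\mathcal E$, and omit pullbacks from the notation.

\begin{cons}\label{cons: cones}
Let $S$ be a smooth projective variety of positive dimension, and $L$ a very ample divisor with $K_S\sim-rL$ for an integer $r\geq0$. Fix an integer $b\geq2$ with $b>r$. Let $Y=\Pp_S(\Oo\oplus\Oo(L)^{\oplus b})$, with tautological class $\xi$, and let $\Sigma\cong S$ be the section given by the quotient $\Oo$. Then $\xi$ is base point free and contracts exactly $\Sigma$, and
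$$K_Y\sim-(b+1)\xi+(b-r)L.$$

The blow-up $\widetilde Y$ of $Y$ along $\Sigma$ is a $\Pp^1$-bundle over $S\times\Pp^{b-1}$, and the exceptional divisor $E$ is a section. If $h$ is the hyperplane class of $\Pp^{b-1}$, then $\xi\sim E+L+h$. Hence
$$K_{\widetilde Y}\sim-(1+r)\xi-(b-r)h+(r-1)E.$$
Let $\widetilde Y\to W$ be the contraction defined by $\xi+h$. It contracts exactly the subvarieties $S\times\{\mathrm{pt}\}$ of $E$. The classes $\xi$ and $h$ descend to $W$ and form a basis of $N^1(W)$. So $W$ is a Fano variety with $\rho(W)=2$. It is lc, and it is terminal if $r\geq2$.

The class $h$ defines a Mori fiber space $W\to\Pp^{b-1}$, whose fibers are cones over $S$. The class $\xi$ defines a small contraction of $W$. Its flip is $Y$, because $K_Y|_\Sigma\sim(b-r)L$ is ample. The cone $\NE(Y)$ is spanned by $\NE(\Sigma)$ and a line in a fiber of $Y\to S$, so it has only one $K_Y$-negative extremal ray. Thus the $K_W$-MMP has exactly two outputs, $W\to\Pp^{b-1}$ and $Y\to S$. They are joined by a link of kind (A).
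\end{cons}

\begin{rem}
Take $S=(\Pp^1)^n$ with $n\geq3$, $L=\Oo(1,\dots,1)$, $r=2$ and $b=3$. The two bases have Picard numbers $1$ and $n$, while a classical link changes the Picard number of the base by at most one. So already for terminal $W$, the outputs of the MMP need not be connected among themselves by classical links.
\end{rem}

For Theorem \ref{thm: not classical} we must exclude chains through arbitrary Mori fiber spaces. We do this with the Albanese map.

\begin{lem}\label{lem: albanese}
Assume that
\begin{itemize}
\item $(X,B+M_X)/T$ is a glc g-pair with $D_X\equiv_T0$,
\item $\alpha\colon X\to S$ is a morphism to a simple abelian surface, and
\item no fiber of $X\to T$ maps onto $S$.
\end{itemize}
Then $\alpha$ contracts every curve in the fibers of $X\to T$.
\end{lem}
\begin{proof}
We use induction on $\dim X$. We may assume that $X\to T$ is a contraction and that the g-pair is $\Qq$-factorial gdlt. Let $\Theta$ be the pullback of an ample Cartier divisor on $S$, and let $H$ be ample$/T$. Recall that the log canonical divisor of a gklt g-pair, plus an ample$/T$ divisor, is $\Rr$-linearly equivalent over $T$ to the log canonical divisor of a klt pair \cite[Lemma 3.4]{HL22}.

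We first show that $\alpha$ contracts a very general fiber $F$. Otherwise $\alpha(F)$ is a curve. As $S$ is simple, $F$ then has a contraction $f$ onto a smooth curve $C$ of genus at least $2$. Let $t>0$. Lower the coefficients of $\lfloor B\rfloor$ slightly, apply the fact just recalled, and perturb to rational coefficients. This gives a klt $\Qq$-pair $(X,\Delta)$ such that $K_X+\Delta$ and $tH-(K_X+\Delta)$ are ample$/T$. By \cite[Theorem 1.1]{Fuj17}, the sheaves $f_*\Oo_F(k(K_{F/C}+\Delta|_F))$ are weakly positive, hence nef, for divisible $k$. So $K_{F/C}+\Delta|_F$ is nef, and then so is $tH|_F-f^*K_C$. Letting $t\to0$ along a sequence gives a contradiction.

Hence $\Theta$ is trivial on the generic fiber, and $-\Theta\sim_{\Qq,T}\Gamma$ for some $\Gamma\geq0$. Fix $\epsilon>0$ such that $(X,B-\lfloor B\rfloor+\epsilon\Gamma+M_X)$ is gklt. For each $t>0$ we get a pair $(X,\Delta_t)$ which is klt outside $\lfloor B\rfloor$, with
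$$K_X+\Delta_t\equiv_TtH-\epsilon\Theta.$$
By the cone theorem for arbitrary pairs \cite[Theorem 1.1]{Fuj11}, $\NE(X/T)$ is the sum of three cones: its $(K_X+\Delta_t)$-non-negative part, the cone coming from the non-lc locus, and a cone spanned by rational curves. The divisor $\Theta$ vanishes on the second cone, by adjunction to the components of $\lfloor B\rfloor$ and induction. It vanishes on the third because $S$ has no rational curves. So $tH-\epsilon\Theta$ is nef$/T$ for all $t>0$. Since $\Theta$ is nef, this gives $\Theta\equiv_T0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: not classical}]
Let $S$ be a simple abelian surface with $\rho(S)=3$, for instance a very general one with multiplication by an indefinite quaternion division algebra \cite[Chapters 5 and 9]{BL04}. Apply Construction \ref{cons: cones} with $r=0$ and $b=2$. Then $W$ is an lc Fano fourfold.

Suppose that $Y=X_0\dto\dots\dto X_n=W$ is a chain of classical links between Mori fiber spaces of projective glc g-pairs. Each $X_i\dto X_{i+1}$ is a birational map over a variety $T_i$ with $\rho(X_i/T_i)\leq2$. This is the only property of the links that we use. Let $\alpha_i\colon X_i\dto S$ be the map induced by $Y\to S$. We claim that every $\alpha_i$ is a morphism.

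Suppose that $\alpha_i$ is a morphism and $\alpha_{i+1}$ is not. Let $X'\to X_{i+1}$ be a $\Qq$-factorial gdlt modification. As $X'$ has rational singularities, $X'\dto S$ is a morphism. It does not factor through $X_{i+1}$, so by Lemma \ref{lem: albanese} some fiber of $X'\to X_{i+1}$ maps onto $S$. Passing through a common resolution of $X'$ and $X_i$, we see that some fiber of $X_i\to T_i$ maps onto $S$. Then $\alpha_i^*\colon N^1(S)\to N^1(X_i/T_i)$ is injective. This contradicts $\rho(X_i/T_i)\leq2$ and proves the claim.

So there is a surjective morphism $W\to S$. The composite $\widetilde Y\to S$ factors through the projection $\widetilde Y\to S$, whose fibers are rational. It therefore does not contract $S\times\{\mathrm{pt}\}\subset E$. But $\widetilde Y\to W$ does, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: not lc}]
Here steps and links are defined as in Section 2, with the conditions on singularities and on glc centers omitted.

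Let $Q=\Pp^1\times\Pp^1$, $L=\Oo(1,1)$ and $N=\Oo(1,-1)$. Choose general $u,v\in H^0(Q,2L)$ and $w\in H^0(Q,3L)$. The cokernel $\mathcal E$ of
$$(u,v,w)\colon\Oo(-2L)\to\Oo\oplus\Oo\oplus\Oo(L)$$
is a globally generated vector bundle of rank $2$. Let $W=\Pp_Q(\mathcal E)$, with tautological class $\xi$. Inside $\Pp_Q(\Oo\oplus\Oo\oplus\Oo(L))$, it has the equation $x_0u+x_1v+yw=0$. The divisor $F=\{y=0\}\sim\xi-L$ is the blow-up of $Q$ at the eight base points of the pencil $\langle u,v\rangle$. The class $\xi|_F$ defines its elliptic fibration $F\to\Pp^1$. All fibers are irreducible, because the reducible members of $|2L|$ have codimension $2$. As $K_W\sim-2\xi+L$, the divisor
$$D_W=K_W+(1+\delta)F\sim_\Rr-(1-\delta)\xi-\delta L$$
is anti-ample. In particular, $W\to Q$ is an output of the $D$-MMP.

Let $\pi\colon W\to X$ be the contraction defined by $\xi$. A curve $C$ with $\xi\cdot C=0$ has $F\cdot C<0$, so it is a fiber of $F\to\Pp^1$. Hence $\pi$ is the contraction of an extremal ray, with exceptional locus $F$. The divisor $D_X=K_X\sim-\xi$ is Cartier and anti-ample, so $\pi$ is a step.

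Suppose that $a\xi+\Oo(s,t)$ is pulled back from $X$. Then $\Oo(s,t)|_F$ is numerically a multiple of $\xi|_F$. Intersecting with an exceptional curve of $F\to Q$ shows that this multiple is zero, so $s=t=0$. Thus $\rho(X)=1$, and $X\to\mathrm{pt}$ is a second output.

Next we show that every small projective birational morphism $V'\to X$ is an isomorphism. The class group of $V'$ is spanned over $\Qq$ by $\xi$ and $N_{V'}$. So there is a relatively ample $\Qq$-Cartier divisor of the form $cN_{V'}$. Let $p,q$ be the morphisms to $W,V'$ from a common resolution. Since $N\equiv_X0$, the $q$-exceptional divisor $p^*(cN)-q^*(cN_{V'})$ is numerically trivial over $V'$, and so it is zero. Hence $cN_{V'}\equiv_X0$, and $V'=X$.

If the conclusion of Theorem \ref{thm: main} held, then $X\to\mathrm{pt}$ would be an end of a link whose central model $V\to\mathrm{pt}$ admits birational contractions $W\dto V\dto X$. Then $V$ is isomorphic in codimension one to $W$ or to $X$. As $-D$ is ample on all three varieties, $V=W$ or $V=X$. The first case is impossible because $\rho(W)=3$. In the second case the link is of kind (B), which needs two different small modifications of $X$. This is a contradiction.
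\end{proof}

\begin{thebibliography}{CHLX23}

\bibitem[Bir11]{Bir11} C. Birkar, \emph{On existence of log minimal models II}, J. Reine Angew. Math. \textbf{658} (2011).

\bibitem[BZ16]{BZ16} C. Birkar and D.-Q. Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. IH\'ES \textbf{123} (2016).

\bibitem[BL04]{BL04} C. Birkenhake and H. Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem[BLZ21]{BLZ21} J. Blanc, S. Lamy and S. Zimmermann, \emph{Quotients of higher-dimensional Cremona groups}, Acta Math. \textbf{226} (2021).

\bibitem[BM97]{BM97} A. Bruno and K. Matsuki, \emph{Log Sarkisov program}, Internat. J. Math. \textbf{8} (1997).

\bibitem[CHLX23]{CHLX23} G. Chen, J. Han, J. Liu and L. Xie, \emph{Minimal model program for algebraically integrable foliations and generalized pairs}, arXiv:2309.15823.

\bibitem[CLW25]{CLW25} Y. Chen, J. Liu and Y. Wang, \emph{Sarkisov program for algebraically integrable and threefold foliations}, arXiv:2505.15115.

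\bibitem[Cor95]{Cor95} A. Corti, \emph{Factoring birational maps of threefolds after Sarkisov}, J. Algebraic Geom. \textbf{4} (1995).

\bibitem[CK16]{CK16} A. Corti and A.-S. Kaloghiros, \emph{The Sarkisov program for Mori fibred Calabi--Yau pairs}, Algebr. Geom. \textbf{3} (2016).

\bibitem[Fuj11]{Fuj11} O. Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011).

\bibitem[Fuj17]{Fuj17} O. Fujino, \emph{Notes on the weak positivity theorems}, Adv. Stud. Pure Math. \textbf{75} (2017).

\bibitem[HL23]{HL23} C. D. Hacon and J. Liu, \emph{Existence of flips for generalized lc pairs}, Camb. J. Math. \textbf{11} (2023).

\bibitem[HM13]{HM13} C. D. Hacon and J. M\textsuperscript{c}Kernan, \emph{The Sarkisov program}, J. Algebraic Geom. \textbf{22} (2013).

\bibitem[HL22]{HL22} J. Han and Z. Li, \emph{Weak Zariski decompositions and log terminal models for generalized pairs}, Math. Z. \textbf{302} (2022).

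\bibitem[Has19]{Has19} K. Hashizume, \emph{Relations between two log minimal models of log canonical pairs}, arXiv:1912.05425.

\bibitem[Has26]{Has26} K. Hashizume, \emph{Full termination of MMP for klt pairs with big boundaries}, arXiv:2609.33679.

\bibitem[He23]{He23} Y. He, \emph{On syzygies of Mori fibre spaces}, arXiv:2311.08609.

\bibitem[HH26]{HH26} Z. Hu and Z. Huang, \emph{Termination and finiteness of log canonical MMPs with an ample divisor in the boundary}, arXiv:2612.37599.

\bibitem[HL26]{HL26} Z. Hu and J. Liu, \emph{Existence of the minimal model program for log canonical generalized pairs}, arXiv:2603.03817.

\bibitem[Kol92]{Kol92} J. Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Liu18]{Liu18} J. Liu, \emph{Sarkisov program for generalized pairs}, arXiv:1802.03926.

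\bibitem[LX23]{LX23} J. Liu and L. Xie, \emph{Semi-ampleness of NQC generalized log canonical pairs}, Adv. Math. \textbf{427} (2023).

\bibitem[Miy19]{Miy19} K. Miyamoto, \emph{The Sarkisov program on log surfaces}, arXiv:1910.07025.

\bibitem[SC11]{SC11} V. V. Shokurov and S. R. Choi, \emph{Geography of log models: theory and applications}, Cent. Eur. J. Math. \textbf{9} (2011).

\bibitem[TX24]{TX24} N. Tsakanikas and L. Xie, \emph{Remarks on the existence of minimal models of log canonical generalized pairs}, Math. Z. \textbf{307} (2024); arXiv:2301.09186.

\bibitem[Xie22]{Xie22} L. Xie, \emph{Contraction theorem for generalized pairs}, arXiv:2211.10800.

\end{thebibliography}

\end{document}
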